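\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem*{Mheo}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Embedding asymptotically expansive systems by merging sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burguet proved that an asymptotically expansive system with the small boundary property has a Borel embedding in the full shift on $K$ letters, provided its entropy is less than $\log K$ and the shift has enough periodic points. The inverse of this embedding extends to a principal and strongly faithful symbolic extension. We give a short proof of this theorem. The system is generated by one partition and a sequence of increasingly sparse sets, and an explicit monotone block code merges these sets into a single one. The proof needs neither nested markers nor a preliminary reduction to dimension zero.
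\end{abstract}

\maketitle

\section{Introduction}

Which dynamical systems can be written with a finite alphabet? For ergodic systems the answer is Krieger's generator theorem \cite{Kr70}: entropy less than $\log K$ suffices for a measurable embedding in the full shift $\Sigma_K=\{1,\dots,K\}^\Z$. Hochman \cite{Ho} obtained a Borel version, valid for all aperiodic invariant measures at once. For continuous embeddings periodic points must also be counted. We write $\Per_n(X,T)$ for the set of points of least period $n$, and $\sigma$ for the shift.

\begin{theo}[Krieger \cite{Kr82}, see also \cite{LM}, Section 10.1]\label{krieger}
Let $Z$ be a subshift over a finite alphabet such that
\begin{itemize}
\item $\sharp \Per_n(Z,\sigma)\leq \sharp \Per_n(\Sigma_K,\sigma)$ for all $n\geq 1$,
\item $h_{top}(Z,\sigma)<\log K$.
\end{itemize}
Then there is a continuous injective map $Z\to\Sigma_K$ commuting with the shift.
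\end{theo}

Burguet \cite{Bu} extended this theorem to asymptotically expansive systems with the small boundary property. The embedding is then only Borel, but its inverse extends to a symbolic extension having the same invariant measures and periodic points as the system. This refines the principal symbolic extensions of Boyle, Fiebig and Fiebig \cite{BFF} and the faithful ones of Serafin \cite{Se}.

The proof in \cite{Bu} first passes to a zero-dimensional extension. It then builds a hierarchy of nested markers, where orbits are cut into regular blocks and periodic blocks, and where space is reserved at each scale for all the later ones. The limit is analysed with the Besicovitch pseudometric. Burguet and Downarowicz \cite{BuD} later developed a general theory of symbolic extensions with an embedding, based on the Boyle--Downarowicz construction \cite{BD}, and recovered from it the isomorphic extension of \cite{Bu} for aperiodic systems.\\

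Here we prove Burguet's theorem by separating two tasks which the hierarchy performs together.
\begin{itemize}
\item \emph{Passing to the next scale.} Once a partition is fine enough, it can be made as precise as we wish by adding four sets with large return times (Lemma \ref{refine}). Periodic points are dealt with here, finitely many at a time, and play no further role in the coding.
\item \emph{Finding room for infinitely many scales.} Two sparse subsets of $\Z$ can be merged into one by a block code which is injective, and increasing in its second argument (Lemma \ref{merge}). Iterating this code merges a whole sequence of sparse sets. The iteration converges because it is monotone.
\end{itemize}
Markers of different scales are never aligned, and no space has to be reserved.

Several ingredients are borrowed. The plan of splitting a system into rows of summable entropy, and then packing these rows in one subshift, goes back to Downarowicz \cite{Do}; see also \cite{BFF}. The greedy choice of markers is Krieger's \cite{Kr82}, \cite{Bo}. As in \cite{Bu}, we write conditional names after the markers, and we index periodic points by means of asymptotic $per$-expansiveness. Discarding the orbits which meet a boundary is a standard device \cite{BD}. The closest relative of our merging code that we know of is Serafin's coding of a nested system of markers by one binary sequence (\cite{Se}, see Section 2.2 of \cite{BuD}). What we believe to be new is the reduction to unrelated sparse sets in the presence of periodic points, and the monotone merging.

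We use no result of \cite{Bu} or \cite{BuD}. Apart from textbook facts (the ergodic theorem, the variational principle and the Curtis--Hedlund--Lyndon theorem), we only rely on Theorem \ref{krieger}. As in \cite{Bu}, it serves only to reduce a finite alphabet to $K$ letters once the coding is complete.\\

Section 2 fixes the definitions and Section 3 states the theorem. The two tasks above are carried out in Sections 4 and 5, and the proof is completed in Section 6. The Appendix discusses the hypothesis on periodic points, which is misstated in the Main Theorem of \cite{Bu}.

\section{Background}

A topological dynamical system $(X,T)$ is a homeomorphism $T$ of a nonempty compact metric space $(X,d)$. The set $\M(X,T)$ of invariant Borel probability measures carries the weak-$*$ topology. A map $\xi:(X,T)\to(Y,S)$ is \textbf{equivariant} if $\xi\circ T=S\circ\xi$. If it is also Borel, we denote by $\xi^*:\M(X,T)\to\M(Y,S)$ the push-forward map.

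\subsection{Small boundaries and partitions}\label{sbp}
A Borel set has a \textbf{small boundary} if its boundary has measure zero for every $\mu\in\M(X,T)$. These sets form a $T$-invariant algebra $\E$. A periodic orbit carries an invariant measure, so no periodic point lies on the boundary of a set of $\E$. A finite partition is \textbf{essential} if its atoms belong to $\E$. The system has the \textbf{small boundary property} if it has essential partitions of arbitrarily small diameter.

For a finite partition $P$ and a finite interval $I$ of integers we put $P^I=\bigvee_{i\in I}T^{-i}P$. The $P$-name of $x$ is the sequence of the atoms containing $T^ix$, $i\in\Z$. For $A\subset X$ we abbreviate $P\vee\{A,X\setminus A\}$ to $P\vee A$. The \textbf{resolution} of $P$ is
$$\rho(P)=\lim_{r\to\infty}\diam P^{[-r,r]}.$$
It does not increase when $P$ is refined, and $\rho(P^{[-r,r]}\vee Q)=\rho(P\vee Q)$ for all $r$ and $Q$.

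\subsection{Asymptotic expansiveness}
For a finite open cover $\mathcal U$ let $\mathcal U^n=\bigvee_{0\leq i<n}T^{-i}\mathcal U$, and let $N(\mathcal U,E)$ be the least number of elements of $\mathcal U$ needed to cover a set $E$. Put
\begin{align*}
h(\mathcal V|\mathcal U)&=\lim_n\frac1n\log\max_{U\in\mathcal U^n}N(\mathcal V^n,U),\\
per(T|\mathcal U)&=\limsup_n\frac1n\log^+\max_{U\in\mathcal U^n}\sharp\big(U\cap \Per_n(X,T)\big).
\end{align*}
The system is \textbf{asymptotically expansive} \cite{Bu} if $\inf_{\mathcal U}\sup_{\mathcal V}h(\mathcal V|\mathcal U)=0$ (asymptotic $h$-expansiveness \cite{Mi}) and $\inf_{\mathcal U}per(T|\mathcal U)=0$ (asymptotic $per$-expansiveness).

Let $d_n(x,y)=\max_{0\leq i<n}d(T^ix,T^iy)$. A set whose $d_n$-diameter is less than a Lebesgue number of $\mathcal U$ lies in an element of $\mathcal U^n$. Hence, in an asymptotically expansive system, for every $\eta>0$ all sufficiently small $\gamma>0$ have the two following properties.
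\begin{itemize}
\item[(H)] For every $\delta>0$ and all large $n$, each set of $d_n$-diameter less than $\gamma$ is covered by at most $2^{\eta n}$ sets of $d_n$-diameter less than $\delta$.
\item[(P)] For all large $n$, each set of $d_n$-diameter less than $\gamma$ contains at most $2^{\eta n}$ points of $\Per_n(X,T)$.
\end{itemize}

\subsection{Symbolic extensions}
A \textbf{symbolic extension} of $(X,T)$ is a continuous equivariant surjection $\pi:(Y,\sigma)\to(X,T)$, where $Y$ is a subshift over a finite alphabet. It is \textbf{principal} if $h_\nu(\sigma)=h_{\pi^*\nu}(T)$ for all $\nu\in\M(Y,\sigma)$. It is \textbf{strongly faithful} if $\pi^*$ is a homeomorphism and $\pi(\Per_n(Y,\sigma))=\Per_n(X,T)$ for all $n$.

The \textbf{upper density} of $a\subset\Z$ is $\limsup_n\frac1n\sharp(a\cap[0,n))$. Let $\xi,\xi'$ be equivariant Borel maps from a system to a full shift, and let $\nu$ be an invariant measure of that system. By the ergodic theorem:
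\begin{itemize}
\item[(D)] If for $\nu$-almost every $x$ the sequences $\xi(x)$ and $\xi'(x)$ differ on a set of upper density at most $t$, then $\nu\{x:\xi(x)_0\neq\xi'(x)_0\}\leq t$.
\end{itemize}

\section{The embedding theorem}

A Borel map $\xi:X\to\Sigma_K$ is \textbf{essentially continuous} if $\Sigma_K$ has a basis of clopen sets whose preimages have small boundary. It is \textbf{$\epsilon$-injective} if every set of sufficiently small diameter has a preimage of diameter less than $\epsilon$.

\begin{Mheo}[Burguet \cite{Bu}]
Let $(X,T)$ be a topological dynamical system such that
\begin{itemize}
\item $(X,T)$ has the small boundary property,
\item $\sharp \Per_n(X,T)\leq\sharp \Per_n(\Sigma_K,\sigma)$ for all $n\geq1$,
\item $h_{top}(T)<\log K$,
\item $(X,T)$ is asymptotically expansive.
\end{itemize}
Then there is an equivariant Borel injection $\psi:X\to\Sigma_K$ with the following properties.
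\begin{enumerate}
\item $\psi$ is the pointwise limit of equivariant, essentially continuous, $\epsilon_k$-injective maps $\psi_k:X\to\Sigma_K$, where $\epsilon_k\to0$.
\item $\psi_k^*$ converges to $\psi^*$ uniformly on $\M(X,T)$, and $\psi^*$ is a topological embedding.
\item $\psi^{-1}$ is uniformly continuous on $\psi(X)$. Its continuous extension $\pi$ to $Y=\overline{\psi(X)}$ is a principal and strongly faithful symbolic extension of $(X,T)$, and $\psi^*=(\pi^*)^{-1}$.
\end{enumerate}
If $X$ is zero-dimensional, the maps $\psi_k$ can be taken continuous.
\end{Mheo}

The second hypothesis is the one used in Proposition 4.1 of \cite{Bu}, which is the zero-dimensional case. The Main Theorem of \cite{Bu} is printed with the weaker bound $\sharp \Per_n(X,T)\leq K^n$, and is false in that form. The hypothesis above is necessary for the existence of an equivariant injection, so our statement covers every system for which the printed one is true. Under the printed bound the conclusion holds with $K+1$ letters. These points are checked in the Appendix.

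In Sections 4 and 6 the system $(X,T)$ satisfies the hypotheses of the Main Theorem. In particular each set $\Per_n=\Per_n(X,T)$ is finite. We only use that $\E$ is an invariant algebra of sets with small boundary which provides arbitrarily fine partitions. When $X$ is zero-dimensional we may therefore take for $\E$ the algebra of clopen sets, and this will give the last assertion.

\section{Generating with sparse sets}

A set $A\subset X$ is \textbf{$m$-sparse} if $A,TA,\dots,T^{m-1}A$ are pairwise disjoint. This section proves the following statement.

\begin{prop}\label{generate}
There are an essential partition $P$ and sets $A_k\in\E$, $k\geq1$, such that $A_k$ is $100^k$-sparse and the partitions $P_k=P\vee A_1\vee\dots\vee A_k$ satisfy $\rho(P_k)\to0$.
\end{prop}

\subsection{Writing labels in a sparse set}\label{labels}
Fix $m\geq 1$. For $n\geq m$ let $\ell(n)=\lfloor n/m\rfloor$, so that $\ell(n)\geq n/(2m)$. Given an $n$-sparse set $U$ and a labelling $c=(c_j)_{0\leq j<\ell(n)}:U\to\{0,1\}^{\ell(n)}$, put
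$$D(U,c)=\bigcup_{0\leq j<\ell(n)}T^{jm}\{x\in U: c_j(x)=1\}.$$
The sets $T^iU$, $0\leq i<m\ell(n)$, are pairwise disjoint. Hence $D(U,c)$ is $m$-sparse, and labels can be read from it: for $x\in U$, we have $c_j(x)=1$ if and only if $T^{jm}x\in D(U,c)$.

\subsection{Passing to the next scale}

\begin{lemma}\label{refine}
For every $m\geq1$ there is $\gamma(m)>0$ with the following property. For every essential partition $P$ with $\rho(P)<\gamma(m)$ and every $\delta>0$, there are $m$-sparse sets $B_1,B_2,B_3,B_4\in\E$ such that
$$\rho(P\vee B_1\vee B_2\vee B_3\vee B_4)\leq\delta.$$
\end{lemma}

\begin{proof}
Let $\eta=1/(4m)$, so that $2\eta n\leq\ell(n)$ for $n\geq m$. Choose $\gamma=\gamma(m)$ and $n_0\geq m$ such that (H) holds, and (P) holds for $n\geq n_0$. Decrease $\gamma$ so that distinct points of the finite set $\bigcup_{n<n_0}\Per_n$ are at least $\gamma$ apart.

Let $P$ and $\delta$ be given. Replacing $P$ by some $P^{[-r,r]}$, we may assume $\diam P<\gamma$. Apply (H) with $n=2N$, for a large $N\geq n_0$, to the sets $T^{-N}C$ where $C$ is an atom of $P^{[-N,N)}$. Writing $d'(x,y)=\max_{-N\leq i<N}d(T^ix,T^iy)$, we obtain:
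\begin{equation}\label{cover}
\begin{gathered}
\text{each atom of $P^{[-N,N)}$ is covered by at most $2^{\ell(N)}$ sets}\\
\text{of $d'$-diameter less than $\delta/3$.}
\end{gathered}
\end{equation}

\textit{1. Near the short periodic orbits.}
Let $\Pi=\bigcup_{n<N}\Per_n$, a finite set. For $n_0\leq n<N$ let $V_n$ consist of one point from each orbit in $\Per_n$. This set is $n$-sparse. By (P) there is a labelling $c^n:V_n\to\{0,1\}^{\ell(n)}$ which is injective on each atom of $P^{[0,n)}$. The subsets
$$V=\bigcup_{n_0\leq n<N}V_n,\qquad V'=\bigcup_{n_0\leq n<N}D(V_n,c^n)$$
of $\Pi$ are $m$-sparse, because the sets $\Per_n$ are invariant and disjoint. Let $B_1$ (resp. $B_2$) be the union of the atoms meeting $V$ (resp. $V'$) in a fine essential partition. If this partition is fine enough, then $B_1$ and $B_2$ are $m$-sparse, $B_1\cap\Pi=V$ and $B_2\cap\Pi=V'$.

Put $Q=P\vee B_1\vee B_2$. We claim that two points $x,y\in\Pi$ with the same $Q$-name are equal. If their orbits avoid $B_1$, their periods are less than $n_0$, and $d(x,y)<\gamma$ forces $x=y$. Otherwise, after applying a power of $T$, both points lie in $V$. Their periods are their first return times to $B_1$, so they lie in the same $V_n$. They also lie in the same atom of $P^{[0,n)}$, and they have the same label, which is read from $B_2$. So again $x=y$.

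Fix $r$ such that each atom of $Q^{[-r,r]}$ contains at most one point of $\Pi$. Take an essential partition of diameter less than $\delta$ refining $Q^{[-r,r]}$, and let $W$ be the union of its atoms which meet $\Pi$. Each atom of $Q^{[-r,r]}$ contains at most one of them, so
\begin{equation}\label{near}
\text{two points of $W$ in the same atom of $Q^{[-r,r]}$ are $\delta$-close.}
\end{equation}

\textit{2. Away from the short periodic orbits.}
Since $W\in\E$, the set $\Pi$ lies in the interior of $W$. Every point of the compact set $\overline{X\setminus W}$ thus has an $N$-sparse neighbourhood. Using a fine essential partition, we cut $X\setminus W$ into nonempty sets $E_1,\dots,E_s\in\E$, each of which is $N$-sparse, has $d'$-diameter less than $\delta/3$, and lies in an atom of $P^{[-N,N)}$. Define successively
$$U_j=E_j\setminus\bigcup_{l<j}\ \bigcup_{|i|<N}T^iU_l,\qquad\text{and let}\quad U=\bigcup_{j\leq s}U_j.$$
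Then $U\in\E$ is $N$-sparse, and $X\setminus W\subset\bigcup_{|i|<N}T^iU$.

For each atom $C$ of $P^{[-N,N)}$, index the covering sets given by \eqref{cover} by distinct words of $\{0,1\}^{\ell(N)}$. For each $E_j\subset C$ choose one of these sets which meets $E_j$, and let its word be the label $c(x)$ of all the points $x\in U_j$. By the triangle inequality,
\begin{equation}\label{far}
\begin{gathered}
\text{two points of $U$ in the same atom of $P^{[-N,N)}$}\\
\text{and with the same label are $\delta$-close for $d'$.}
\end{gathered}
\end{equation}
We take $B_3=U$ and $B_4=D(U,c)$. These sets are $m$-sparse and belong to $\E$.\\

\textit{3. Decoding.}
Let $t=\max(r,2N)$, and let $x,y$ lie in the same atom of $(Q\vee B_3\vee B_4)^{[-t,t]}$. Suppose that $T^ix\in U$ for some $|i|<N$. Then $T^iy\in U$, the points $T^ix$ and $T^iy$ lie in the same atom of $P^{[-N,N)}$, and they have the same label, which is read from $B_4$. By \eqref{far} we get $d(x,y)\leq d'(T^ix,T^iy)\leq\delta$. If there is no such $i$ for $x$, there is none for $y$. Both points then lie in $W$, and $d(x,y)\leq\delta$ by \eqref{near}.
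\end{proof}

\subsection{Proof of Proposition \ref{generate}}
Let $m_j=100^{4j}$. Start with an essential partition $P=P_0$ of diameter less than $\gamma(m_1)$. Suppose that $j\geq 1$ and that $P_{4j-4}$ has been built with $\rho(P_{4j-4})<\gamma(m_j)$. Apply Lemma \ref{refine} to this partition with $m=m_j$ and $\delta<\min(\gamma(m_{j+1}),1/j)$, and call the resulting sets $A_{4j-3},\dots,A_{4j}$. They are $100^{4j}$-sparse and $\rho(P_{4j})\leq\delta$, so the induction continues and $\rho(P_k)\to0$. \qed

\section{Merging sparse sets}

This section is purely combinatorial. We identify subsets of $\Z$ with points of $\{0,1\}^\Z$. Let $S_m$ be the subshift of the sets whose distinct elements are at least $m$ apart.

\subsection{Merging two sets}
We replace each element of two sets $a,b\in S_{100m}$ by a pair of integers. An element of $b$ is moved aside if it is close to $a$, and the length of the pair records what was done. Precisely, put
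$$J_a(i)=\begin{cases}\{i,\ i+2m\}&\text{if }\dist(i,a)\geq10m,\\ \{i+20m,\ i+23m\}&\text{otherwise,}\end{cases}$$
with $\dist(i,\emptyset)=\infty$, and
\begin{equation}\label{Phi}
\Phi_m(a,b)=\bigcup_{i\in a}\{i,\ i+m\}\ \cup\ \bigcup_{i\in b}J_a(i).
\end{equation}

\begin{lemma}\label{merge}
$\Phi_m$ is a continuous equivariant injection from $S_{100m}\times S_{100m}$ to $S_m$.
\end{lemma}

\begin{proof}
The rule is local and commutes with translations. Let us check that the left ends of the pairs in \eqref{Phi} are at least $10m$ apart. Two pairs coming from $a$, or two coming from $b$, have left ends at least $80m$ apart. If $i\in b$ is not moved, it is at distance at least $10m$ from $a$. If it is moved, there is $j\in a$ with $|i-j|<10m$. Then $i+20m$ lies between $j+10m$ and $j+30m$, so it is at distance more than $10m$ from every element of $a$.

The pairs have length $m$, $2m$ or $3m$, so points of different pairs are at least $7m$ apart. Hence $\Phi_m(a,b)\in S_m$, and two of its elements form a pair exactly when their distance is at most $3m$. The pairs of length $m$ give back $a$, and those of length $2m$ and $3m$ give back $b$.
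\end{proof}

\subsection{Iterating}
For $a=(a_j)_{j\geq1}\in\prod_{j\geq1}S_{100^j}$ and $b\in S_{100^k}$, define $F_k(a;b)\subset\Z$ by
\begin{equation}\label{F}
F_0(a;b)=b,\qquad F_k(a;b)=F_{k-1}\big(a;\Phi_{100^{k-1}}(a_k,b)\big).
\end{equation}

\begin{lemma}\label{iterate}
\begin{enumerate}
\item $F_k(a;b)$ depends only on $(a_1,\dots,a_k,b)$, and is a continuous, equivariant and injective function of this tuple.
\item $F_k(a;b)$ contains $F_k(a;\emptyset)$, and the difference has upper density at most $50^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from Lemma \ref{merge}. For the second one, \eqref{Phi} and \eqref{F} give by induction on $k$
$$F_k(a;b)=F_k(a;\emptyset)\cup\bigcup_{i\in b}J^k_a(i),$$
where $J^0_a(i)=\{i\}$ and $J^k_a(i)$ is the union of the sets $J^{k-1}_a(j)$ for $j$ in the pair $J_{a_k}(i)$. The set $J^k_a(i)$ has at most $2^k$ elements and lies in $[i,i+100^k]$. As $b\in S_{100^k}$, the union over $i\in b$ has upper density at most $2^k/100^k$.
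\end{proof}

\section{Proof of the Main Theorem}

Take $P$, $A_k$ and $P_k$ from Proposition \ref{generate}, and let $\epsilon_k=2\rho(P_k)+1/k$. Denote by $p(x)$ the $P$-name of $x$, and let $a(x)=(a_k(x))_{k\geq1}$ with
$$a_k(x)=\{i\in\Z:T^ix\in A_k\}\in S_{100^k}.$$
We first work over the finite alphabet $\Lambda=P\times\{0,1\}$.\\

\textit{1. Encoding.}
For $x\in X$ and $k\geq 1$ put
$$\phi_k(x)=\big(p(x),F_k(a(x);\emptyset)\big),\qquad
\Gamma_k(x)=\big\{\big(p(x),F_k(a(x);b)\big):b\in S_{100^k}\big\}.$$
The set $\Gamma_k(x)\subset\Lambda^\Z$ is compact and contains $\phi_k(x)$. We have $\Gamma_k(Tx)=\sigma\Gamma_k(x)$, and $\Gamma_{k+1}(x)\subset\Gamma_k(x)$ by \eqref{F}. In particular $\phi_{k+1}(x)\in\Gamma_k(x)$, so the second component of $\phi_k(x)$ is nondecreasing in $k$ by Lemma \ref{iterate}(2). Therefore $\phi_k$ converges pointwise to an equivariant Borel map $\phi:X\to\Lambda^\Z$, and $\phi(x)\in\Gamma_k(x)$ for all $k$. We shall use two properties.
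\begin{itemize}
\item[(A)] Every $z\in\Gamma_k(x)$ differs from $\phi_k(x)$ on a set of upper density at most $50^{-k}$.
\item[(B)] There is $r_k$ such that $d(x,x')\leq\epsilon_k/2$ whenever some $z\in\Gamma_k(x)$ and $z'\in\Gamma_k(x')$ agree on $[-r_k,r_k]$.
\end{itemize}
Property (A) is Lemma \ref{iterate}(2). For (B), choose $r$ with $\diam P_k^{[-r,r]}\leq\epsilon_k/2$. By Lemma \ref{iterate}(1) and compactness, the inverse of $F_k$ is uniformly continuous. So a long enough central word of $z$ determines $p(x),a_1(x),\dots,a_k(x)$ on $[-r,r]$, that is, the atom of $P_k^{[-r,r]}$ containing $x$.\\

\textit{2. Decoding.}
Let $G_k$ be the closure of $\{(x,z):x\in X,\ z\in\Gamma_k(x)\}$ in $X\times\Lambda^\Z$, and let $Z_k$ be its projection to $\Lambda^\Z$. These sets are compact and invariant, and they decrease with $k$. By compactness $G=\bigcap_kG_k$ projects onto the subshift $Z=\bigcap_kZ_k$.

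Property (B) passes to the closure: if $(x,z),(x',z')\in G_k$ and $z,z'$ agree on $[-r_k,r_k]$, then $d(x,x')\leq\epsilon_k/2$. Hence $G=\{(\pi_0(z),z):z\in Z\}$ for a continuous equivariant map $\pi_0:Z\to X$. Since $(x,\phi(x))\in G$ for all $x$, we have
\begin{equation}\label{left}
\phi(X)\subset Z\qquad\text{and}\qquad\pi_0\circ\phi=\mathrm{id}_X.
\end{equation}

\textit{3. Invariant measures.}
Let $X_0$ be the set of points whose orbit avoids the boundaries of the atoms of all the $P_k$. It has full measure for every $\mu\in\M(X,T)$, and the maps $p$ and $a_j$ are continuous at each point of $X_0$. As $S_{100^k}$ is compact and $F_k$ is continuous, it follows that $z\in\Gamma_k(x)$ whenever $(x,z)\in G_k$ and $x\in X_0$.

Thus, if $z\in Z$ and $x=\pi_0(z)\in X_0$, both $z$ and $\phi(x)$ belong to $\Gamma_k(x)$ for all $k$. By (A) they differ on a set of upper density zero. Every $\nu\in\M(Z,\sigma)$ gives full measure to $\pi_0^{-1}X_0$, so (D) and the invariance of $\nu$ yield
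\begin{equation}\label{right}
\phi\circ\pi_0=\mathrm{id}_Z\quad\nu\text{-almost everywhere, for every }\nu\in\M(Z,\sigma).
\end{equation}
By \eqref{left} and \eqref{right}, the maps $\pi_0^*$ and $\phi^*$ are mutually inverse, and $\pi_0$ is a measure-theoretic isomorphism from $(Z,\nu,\sigma)$ to $(X,\pi_0^*\nu,T)$ for every $\nu$. The variational principle gives $h_{top}(Z,\sigma)=h_{top}(T)$. Applied to periodic measures, \eqref{right} shows that all the periodic points of $Z$ lie in $\phi(X)$. An equivariant injection preserves least periods, so $\Per_n(Z,\sigma)=\phi(\Per_n(X,T))$ for all $n$.\\

\textit{4. Reduction to $K$ letters.}
By Step 3, Theorem \ref{krieger} applies to $Z$ and gives an embedding $\kappa:Z\to\Sigma_K$. By the Curtis--Hedlund--Lyndon theorem, $\kappa$ and its inverse are sliding block codes. Completing their local rules arbitrarily, we extend them to sliding block codes $\kappa:\Lambda^\Z\to\Sigma_K$ and $\lambda:\Sigma_K\to\Lambda^\Z$. The open set $\{z:(\lambda\kappa z)_0=z_0\}$ contains $Z$, hence it contains some $Z_{k_0}$. By invariance, $\lambda\circ\kappa$ is the identity on $Z_{k_0}$. We define
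$$\psi=\kappa\circ\phi,\qquad\psi_k=\kappa\circ\phi_k\quad(k\geq k_0).$$
These maps are Borel and equivariant, and $\lambda\circ\psi=\phi$, $\lambda\circ\psi_k=\phi_k$. In particular $\psi$ is injective. It remains to check the three items of the theorem.

For (1), the continuity of $\kappa$ gives $\psi_k\to\psi$ pointwise. The map $\psi_k$ is $\epsilon_k$-injective by (B) and the uniform continuity of $\lambda$. Since $F_k$ and $\kappa$ are block codes, the preimage of a cylinder under $\psi_k$ is a union of atoms of some $P_k^{[-r,r]}$, and so belongs to $\E$. Thus $\psi_k$ is essentially continuous. It is continuous if $\E$ is the algebra of clopen sets.

For (2), properties (A) and (D) give $\mu\{x:\phi_k(x)_0\neq\phi(x)_0\}\leq50^{-k}$ for all $\mu\in\M(X,T)$. If $C$ is a cylinder of $\Sigma_K$, then $\kappa^{-1}C$ depends only on the coordinates in some interval $[-r,r]$, whence
$$\sup_{\mu\in\M(X,T)}\big|\psi_k^*\mu(C)-\psi^*\mu(C)\big|\leq(2r+1)\,50^{-k}.$$
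This is uniform convergence for the weak-$*$ topology. The map $\psi^*=\kappa^*\circ(\pi_0^*)^{-1}$ is a topological embedding, because $\pi_0^*$ is a continuous bijection between compact spaces and $\kappa$ embeds $Z$.

For (3), the subshift $Y=\overline{\psi(X)}$ lies in $\kappa(Z)$. So $\pi=\pi_0\circ\lambda$ is well defined, continuous and equivariant on $Y$, and $\pi\circ\psi=\mathrm{id}_X$ by \eqref{left}. Hence $\psi^{-1}$ is uniformly continuous, $\pi$ is its continuous extension, and $\pi$ is onto. By \eqref{right} we have $\psi\circ\pi=\mathrm{id}_Y$ almost everywhere for every invariant measure on $Y$. As in Step 3, it follows that $\pi^*$ is a homeomorphism with inverse $\psi^*$, that $\pi$ preserves the entropy of each measure, and that $\pi(\Per_n(Y,\sigma))=\Per_n(X,T)$ for all $n$. \qed

\appendix
\section{The hypothesis on periodic points}

An equivariant injection $X\to\Sigma_K$ sends $\Per_n(X,T)$ into $\Per_n(\Sigma_K,\sigma)$, so the second hypothesis of the Main Theorem is necessary. The bound $\sharp \Per_n(X,T)\leq K^n$ cannot replace it. Indeed, let $K=2$ and let $X$ consist of two orbits of period $2$. This system satisfies that bound and the three other hypotheses, but $\Sigma_2$ has only one orbit of least period $2$. One more letter is always enough.

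\begin{prop}
If the second hypothesis of the Main Theorem is replaced by $\sharp \Per_n(X,T)\leq K^n$ for all $n\geq1$, then the conclusion holds with $\Sigma_{K+1}$ in place of $\Sigma_K$.
\end{prop}

\begin{proof}
It suffices to show that $K^n\leq\sharp \Per_n(\Sigma_{K+1},\sigma)$. The right side counts the words of length $n$ over $\{1,\dots,K+1\}$ which are primitive, that is, which are not powers of a shorter word. Let $w\in\{1,\dots,K\}^n$. If $w$ is primitive, leave it unchanged. Otherwise $w$ is a power of a primitive word $u$ of length $q<n$, and we replace its $(q+1)$-th letter by $K+1$. The new word is primitive, since this letter occurs in it once, and it determines $q$, $u$ and $w$. We have thus defined an injection from $\{1,\dots,K\}^n$ to the primitive words.
\end{proof}

\end{document}
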